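\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem*{jthm}{J\'onsson's Theorems}
\newtheorem*{wthm}{Wehrung's Theorem}
\newtheorem*{mthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Ban}{Ba\-na\-schew\-ski}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\dn}{\mathbin{\downarrow}}
\newcommand{\up}{\mathbin{\uparrow}}
\newcommand{\eps}{\varepsilon}
\newcommand{\VL}{\mathsf{V}=\mathsf{L}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[J\'onsson's problem over a prescribed ideal]{J\'onsson's coordinatization problem over a prescribed principal ideal}
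\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Answering a question that goes back to J\'onsson, Wehrung constructed a sectionally complemented modular lattice of cardinality $\aleph_1$ that has a large $4$-frame but is not coordinatizable. We determine what causes such examples. Let $K$ be a complemented modular lattice with a large $4$-frame. A \emph{large extension} of $K$ is a sectionally complemented modular lattice in which $K$ is a principal ideal contained in no proper neutral ideal. We prove that all large extensions of all direct powers of $K$ are coordinatizable if and only if $K$ is upper continuous and has a \Ban\ function.

If $K$ is not upper continuous, then $K$ itself has a non-coordinatizable large extension. \emph{Every} countable $K$ of infinite length has one of cardinality $\aleph_1$, and this yields \emph{simple} counterexamples. We also show that upper continuity does not imply the existence of a \Ban\ function, and that under $\VL$ the characterization fails if the powers are omitted.
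\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
We abbreviate ``complemented modular lattice'' to CML and ``sectionally complemented modular lattice'' to SCML. The principal right ideals of a von Neumann regular ring $R$, with or without unit, form an SCML $\LL(R)$. The lattices that arise in this way, up to isomorphism, are called \emph{coordinatizable}. The basic positive results, which extend von Neumann's, are in \cite{Jons60,Jons62}. (The terminology is explained in Section~\ref{S:Basic}.)

\begin{jthm}
An SCML with a large $4$-frame is isomorphic to the lattice of finitely generated submodules of a locally projective module over a unital regular ring. It is coordinatizable if it has a unit or, more generally, a countable cofinal subset.
\end{jthm}

The need for the cofinality assumption was established almost fifty years later, in \cite{Wehr11}.

\begin{wthm}
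Some $4/5$-entire SCML of cardinality $\aleph_1$ is not coordinatizable, although it is an ideal of a CML with a spanning $5$-frame.
\end{wthm}

Wehrung starts with a specially designed regular ring of index $3$ whose lattice has no \emph{\Ban\ function}, that is, no antitone choice of complements. He turns it into a counterexample by a condensate construction. In \cite[Theorem~6.6]{Wehr10} he shows that an SCML with a large $4$-frame is coordinatizable exactly when it has a so-called \Ban\ trace. In \cite[Corollary~15.10]{Wehr21} he shows, assuming arbitrarily large Erd\H{o}s cardinals, that the coordinatizable ones form an anti-elementary class. These results do not say over which coordinate rings, or equivalently over which principal ideals, counterexamples exist.

\subsection{The two obstructions to coordinatizability}
A \emph{large extension} of a CML $K$ is an SCML $L$ with a large element $a$ such that $L\dn a\cong K$. The SCMLs with a large $4$-frame are exactly the large extensions of the CMLs with a large $4$-frame. So J\'onsson's problem can be posed for each $K$ separately.

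\begin{mthm}
Let $K$ be a CML with a large $4$-frame.
\begin{enumerate}
\item All large extensions of all direct powers of $K$ are coordinatizable if and only if $K$ is upper continuous and has a \Ban\ function.

\item All large extensions of $K$ are isomorphic to ideals of coordinatizable lattices if and only if $K$ is upper continuous. If $K$ is not, then there is a counterexample of cardinality at most $2^{|K|}$, and at most $|K|^+$ in case $|K|<2^{\aleph_1}$.

\item Let $K$ be countable. If $K$ has finite length, then all its large extensions are coordinatizable. Otherwise $K$ has a non-coordinatizable large extension of cardinality $\aleph_1$.
\end{enumerate}
\end{mthm}

Thus counterexamples of the least possible size exist over every countable $K$, apart from the finite-dimensional ones. One of them is simple and $n/(n+1)$-entire for every $n$ (Corollary~\ref{C:Simple}). We also get a short proof of Wehrung's Theorem in which the index drops to $2$ (Proposition~\ref{P:Index2}).

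Part (1) cannot be simplified in either of the two obvious ways. The \Ban\ function is not a consequence of upper continuity (Corollary~\ref{C:UCnoBan}), and under $\VL$ the statement without powers is false (Theorem~\ref{T:VL}). Outside Section~\ref{S:VL} we work in ZFC.

\subsection{Sources of the methods}
Over a regular ring, J\'onsson's locally projective modules are the flat Mittag-Leffler modules. Non-split extensions of such a module by the ring are a known source of Mittag-Leffler modules that are not strict \cite[Section~9]{AnHe}. Modules built on trees were used to study extensions of this kind by Bazzoni and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{BaSt} for countable chains, and by Cort\'es-Izurdiaga \cite{Cort} for arbitrary chains. Apart from its cardinality bound, our Lemma~\ref{L:OneChain} follows from \cite{Cort}. The main new step in Section~\ref{S:NotUC} is to treat \emph{two} chains of unrelated lengths at once, which is enough to force upper continuity.

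The idea of deriving non-coordinatizability from the absence of a \Ban\ function is due to Wehrung \cite{Wehr11}, as is the use of free sets in this circle of problems (cf.~\cite{Wehr21}). The notions in Section~\ref{S:Compl} are variants of his \Ban\ traces. Lemma~\ref{L:Lead} adapts the well-ordering argument behind \Ban's theorem on vector spaces \cite{Bana}.

\section{Basic notions}\label{S:Basic}

\subsection{Lattices}
Let $L$ be an SCML. We put $L\dn a=\{x\mid x\le a\}$ and $L\up a=\{x\mid x\ge a\}$. Elements with meet $0$ are \emph{disjoint}, and $\oplus$ denotes independent join. Elements $x,y$ are \emph{perspective} if $x\oplus z=y\oplus z$ for some $z$. An ideal is \emph{neutral} if it is closed under perspectivity. Neutral ideals correspond bijectively to congruences. An element is \emph{large} if no proper neutral ideal contains it.

An \emph{$n$-frame} consists of independent elements $a_0,\dots,a_{n-1}$ with perspectivities from $a_0$ to the others. It is \emph{large} if $a_0$ is large, and \emph{spanning} if $a=\bigoplus_{i<n}a_i$ is the unit of $L$. As in \cite[Section~7]{Wehr11}, $L$ is \emph{$n/(n+1)$-entire} if it has an $n$-frame and an ideal $I$ such that $\{a\vee x\mid x\in I\}$ is cofinal and each $x\in I$ is disjoint from $a$ and perspective to an element below $a_0$. Such a frame is large.

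A lattice is \emph{upper continuous} if it is complete and $x\wedge\bigvee C=\bigvee_{c\in C}(x\wedge c)$ for every element $x$ and every chain $C$. In an upper continuous CML, distinct subfamilies of an independent family of nonzero elements have distinct joins.

A \emph{\Ban\ function} on a CML $K$ is an antitone $f\colon K\to K$ with $x\oplus f(x)=1$ for all $x$. Such functions pass to direct products, and to principal ideals $K\dn p$ by means of $x\mapsto p\wedge f(x)$. We often use that comparable complements of an element of a modular lattice are equal.

\subsection{Set theory}
``Countable'' includes ``finite''. We need a standard consequence of the Erd\H{o}s--Rado relation $(2^{2^\kappa})^+\to(\kappa^+)^3_\kappa$, for which see \cite{Jech}.

\begin{lemma}\label{L:Free}
Let $\kappa$ be infinite and $\lambda=(2^{2^\kappa})^+$. Assign to each two-element subset $\{\alpha,\beta\}$ of $\lambda$ a set $\Phi\{\alpha,\beta\}$ of cardinality at most $\kappa$. Then there is $W\subseteq\lambda$ of cardinality $\kappa$ such that $\gamma\notin\Phi\{\alpha,\beta\}$ for all distinct $\alpha,\beta,\gamma\in W$.
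\end{lemma}

\begin{proof}
Number the members of each $\Phi\{\alpha,\beta\}$ injectively by ordinals below $\kappa$. Color an increasing triple by recording, for each position, whether that entry belongs to $\Phi$ of the other two, and if so its number. In an infinite homogeneous set there are, for each position, two triples that differ only there. So the color of such a set records no membership.
\end{proof}

\subsection{Regular rings and their modules}
Our reference is \cite{Good}. If $S$ is a regular subring of a regular ring $Q$, then $sS\mapsto sQ$ embeds $\LL(S)$ into $\LL(Q)$. If $Q$ is unital, regular, and right self-injective, then $\LL(Q)$ is upper continuous \cite[Corollary~13.5]{Good}.

Let $R$ be unital and regular. Modules are right modules. A finitely generated submodule of a projective module is a direct summand \cite[Theorem~1.11]{Good}, so finitely presented modules are projective. A module $M$ is \emph{locally projective} if all its finitely generated submodules are projective. These submodules then form a sectionally complemented sublattice $\LL(M)$ of the submodule lattice. Disjoint isomorphic members of $\LL(M)$ are perspective, by means of the graph of an isomorphism.

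\begin{lemma}\label{L:Dict}
\hfill
\begin{enumerate}
\item If a locally projective $R$-module $M$ contains $R_R$, then $\LL(M)$ is a large extension of $\LL(R)$. It is simple if $\LL(R)$ is.
\item Every large extension of a CML $K$ with a large $4$-frame is isomorphic to such an $\LL(M)$, with $\LL(R)\cong K$.
\item Let $\LL(R)$ have a large $4$-frame. If $R$ is infinite, then $|R|=|\LL(R)|$. If $\LL(R)$ is upper continuous, then $R$ is right self-injective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A cyclic submodule of $M$ is isomorphic to a principal right ideal. If it is disjoint from $R$, it is therefore perspective to a member of $\LL(R)$. Each $X\in\LL(M)$ lies in some $R\oplus X'$ with $X'$ finitely generated, so $R$ is large. It also follows that every nonzero neutral ideal of $\LL(M)$ meets $\LL(R)$ in a nonzero neutral ideal, which gives the second assertion.

(2) By J\'onsson's representation, the extension has the form $\LL(M_0)$ over some regular ring. Let $P\in\LL(M_0)$ be large, with $\LL(P)\cong K$. The members of $\LL(M_0)$ that are isomorphic to summands of finite powers of $P$ form a neutral ideal, so all members have this property. The ring $R=\End P$ is regular, and $\Hom(P,-)$ is an equivalence from the summands of finite powers of $P$ to the finitely generated projective $R$-modules. The module $M=\Hom(P,M_0)$ is the directed union of the $\Hom(P,X)$ for $X\in\LL(M_0)$. Hence $M$ is locally projective and $X\mapsto\Hom(P,X)$ is an isomorphism $\LL(M_0)\to\LL(M)$ taking $P$ to $R$.

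(3) Let $a_0=eR$ with $e$ idempotent. Homomorphisms $a_0\to a_1$ are determined by their graphs, so $|eRe|\le|\LL(R)|$. As in (2), $R_R$ is a summand of some $(eR)^k$, so $R$ embeds into a matrix ring over $eRe$. This proves the first assertion. If $\LL(R)$ is upper continuous, then by Utumi's theorem \cite[Theorem~13.17]{Good} we have $R=R_1\times R_2$ with $R_1$ abelian and $R_2$ right self-injective. The large element $a_0$ has image $0$ in the distributive lattice $\LL(R_1)$, so $R_1=0$.
\end{proof}

\section{Complement systems and split ideals}\label{S:Compl}

We isolate one necessary and one sufficient condition for coordinatizability.

\begin{definition}
A \emph{complement system} on an SCML $L$ is a family $(C_x\mid x\in L)$ of ideals of $L$ such that, for all $x,y\in L$:
\begin{itemize}
\item[(C1)] each $c\in C_x$ is disjoint from $x$, and $\{x\vee c\mid c\in C_x\}$ is cofinal in $L$;
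\item[(C2)] for some $w\in L$, the set $\{w\vee c\mid c\in C_x\cap C_y\}$ is cofinal in $L$.
\end{itemize}
\end{definition}

\begin{lemma}\label{L:Nec}
If $L$ is coordinatizable, then $L\up a$ has a complement system for every $a\in L$.
\end{lemma}

\begin{proof}
Let $L=\LL(S)$. Write $x=e_xS$ with $e_x$ idempotent, and put $C_x=\{sS\mid e_xs=0\}$. The decomposition $s=e_xs+(s-e_xs)$ gives (C1). Given $x$ and $y$, choose an idempotent $u$ with $Se_x+Se_y=Su$. Then $e_x$ and $e_y$ annihilate every $s-us$, so (C2) holds with $w=uS$. This settles the case $a=0$. In general, modularity shows that the sets $\{a\vee c\mid c\in C_x\}$, for $x\ge a$, are ideals of $L\up a$ and form a complement system on it.
\end{proof}

\begin{corollary}\label{C:Summand}
If $\LL(M)$ is isomorphic to an ideal of a coordinatizable lattice, then each $X\in\LL(M)$ is a direct summand of $M$.
\end{corollary}

\begin{proof}
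Take a complement system on the larger lattice. If $X\le Y\in\LL(M)$, then $Y\le X\vee c$ for some $c\in C_X$, so $Y=X\oplus(Y\wedge c)$. Thus the union of the members of $C_X\cap\LL(M)$ is a complement of $X$ in $M$.
\end{proof}

\begin{lemma}\label{L:Eval}
Let $(C_x)$ be a complement system on $L$, and let $\pi$ be a zero-preserving homomorphism from $L$ to a CML. Suppose that $\pi(y)=1$, $c\in C_x$, and $y\le x\vee c$. Then $\pi(c)$ is a complement of $\pi(x)$, and it is the largest element of $\pi[C_x]$.
\end{lemma}

\begin{proof}
For each $c'\ge c$ in $C_x$, the elements $\pi(c)\le\pi(c')$ are complements of $\pi(x)$, so they are equal.
\end{proof}

\begin{definition}
An ideal $I$ of a CML $K$ is \emph{split} if there is a downward directed $F\subseteq K$ such that each $x\in I$ is disjoint from some $z\in F$, and each $z\in F$ satisfies $x\vee z=1$ for some $x\in I$.
\end{definition}

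If $K$ has a \Ban\ function $f$, then every ideal $I$ is split, with $F=f[I]$.

\begin{lemma}\label{L:Suff}
For a unital regular ring $Q$, every split ideal $I$ of $\LL(Q)$ is coordinatizable.
\end{lemma}

\begin{proof}
Let $D$ be the set of idempotents $e$ with $eQ\in I$ and $(1-e)Q\in F$. Let $x\in I$ and $e_1,\dots,e_k\in D$, where $k\ge0$, and put $y=x\vee\bigvee_ie_iQ$. Choose $z\in F$ disjoint from $y$ and below every $(1-e_i)Q$. Choose $w\ge y$ in $I$ with $w\vee z=1$, and write $w=y\oplus y'\oplus(w\wedge z)$. Then $y\oplus y'$ is a complement of $z$. The projection onto it along $z$ is given by some $e\in D$ with $x\le eQ$ and $e_i\in eQe$ for all $i$.

So $S=\bigcup_{e\in D}eQe$ is a directed union of regular rings, and $\LL(S)$ embeds into $I$. If $s$ is idempotent and $sQ\le eQ$, then $se\in eQe$ and $seQ=sQ$. Hence the embedding is onto $I$.
\end{proof}

\section{Extensions of a lattice that is not upper continuous}\label{S:NotUC}

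In this section $R$ is an infinite unital regular ring. For a cardinal $\lambda\ge|R|$, we say that $R$ is \emph{$\lambda$-splitting} if $R_R$ is a summand of every locally projective module of cardinality at most $\lambda$ that contains it. A right ideal $I$ is \emph{extendable} if every homomorphism $I\to R$ is left multiplication by an element of $R$. It is a \emph{chain ideal} if it is the union of a chain of principal right ideals. The chain can always be taken well-ordered.

A \emph{valuation} on a set $Y$, with values in $I$, assigns to distinct $x,y\in Y$ a principal right ideal $d(x,y)=d(y,x)\subseteq I$, in such a way that these ideals form a chain and
\[
 d(x,z)\ge\min\{d(x,y),d(y,z)\}.
\]
We let $d(y,y)$ be a new largest value $\infty$.

\begin{lemma}\label{L:Module}
Let $R$ be $\lambda$-splitting and $|Y|\le\lambda$. Let $d_1,d_2$ be valuations on $Y$ with values in right ideals $I_1,I_2$, where $I_1\cap I_2=0$. For any homomorphisms $c_y\colon I_1\oplus I_2\to R$ \textup{(}$y\in Y$\textup{)}, there are $r_y\in R$ such that
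\begin{equation}\label{Eq:r}
 (r_x-r_y)a=c_x(a)-c_y(a)\quad\text{for }x\ne y\text{ and }a\in d_1(x,y)+d_2(x,y).
\end{equation}
\end{lemma}

\begin{proof}
Let $F$ be free with basis $([y]\mid y\in Y)$. Put
\[
 N_i=\sum_{x\ne y}([x]-[y])\,d_i(x,y),\qquad N=N_1+N_2 .
\]
Define $c\colon N\to R$ by $c(\sum[y]a_y)=\sum c_y(a_y)$, and set
\[
 M=(R\oplus F)/\{(-c(w),w)\mid w\in N\}.
\]
Then $R$ embeds into $M$ and $|M|\le\lambda$. The images of the generators $[y]$ under any retraction $M\to R$ satisfy \eqref{Eq:r}. So it suffices to prove that $M$ is locally projective.

Let $Y_0\subseteq Y$ be finite and nonempty, and let $F_0\subseteq F$ be its span. Fix $i$ and a linear order on $Y_0$. For $y\in Y$, let $\rho y$ be the first $z\in Y_0$ that maximizes $d_i(y,z)$. Then $\rho$ fixes $Y_0$ pointwise, and
\[
 d_i(\rho x,\rho y)\ge d_i(x,y).
\]
Indeed, if $d_i(x,\rho x)<d_i(x,y)$, then $d_i(y,z)=d_i(x,z)$ for all $z\in Y_0$, so $\rho x=\rho y$. The same holds with $x$ and $y$ exchanged. In the remaining case, apply the valuation inequality along $\rho x,x,y,\rho y$.

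The retraction $F\to F_0$ induced by $\rho$ now shows that $N_i\cap F_0$ is the sum of the modules $([x]-[y])d_i(x,y)$ with distinct $x,y\in Y_0$. In particular it is finitely generated. Elements of $N_i$ have all their coordinates in $I_i$, and $I_1\cap I_2=0$. Hence $N\cap F_0=(N_1\cap F_0)+(N_2\cap F_0)$. So the image of $R\oplus F_0$ in $M$ is finitely presented, and thus projective. Every finitely generated submodule of $M$ lies in such an image.
\end{proof}

Let $I=\bigcup_{\alpha<\kappa}E_\alpha$, where $\kappa$ is an ordinal and the $E_\alpha$ are increasing principal right ideals. Put $E_{<\alpha}=\sum_{\beta<\alpha}E_\beta$. For a set $Z$ and distinct $u,v\in\Hom(I,R^Z)$, let $E(u,v)$ be the first $E_\alpha$ on which $u$ and $v$ differ. This defines a valuation. The next lemma is an instance of the ultrametric fixed point theorem of Priess-Crampe \cite{Prie}.

\begin{lemma}\label{L:Fix}
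Suppose that $E_{<\alpha}$ is extendable for each $\alpha<\kappa$. Let $G$ be a self-map of $\Hom(I,R^Z)$ such that $Gu-Gv$ and $u-v$ agree on $E(u,v)$ whenever $u\ne v$. Then $G$ is surjective.
\end{lemma}

\begin{proof}
Given $h$, we seek a fixed point of $Tu=u-Gu+h$. By assumption, if $u$ and $v$ agree on $E_{<\alpha}$, then $Tu$ and $Tv$ agree on $E_\alpha$. We construct $u_\alpha$ such that $Tu_\alpha=u_\alpha$ on $E_\alpha$, and $u_\alpha=u_\beta$ on $E_\beta$ for $\beta<\alpha$.

At stage $\alpha$, apply extendability in each coordinate to get $v$ that agrees with $u_\beta$ on $E_\beta$ for all $\beta<\alpha$. Put $u_\alpha=Tv$. On $E_\beta$ we have $Tv=Tu_\beta=u_\beta=v$. So $u_\alpha=v$ on $E_{<\alpha}$, whence $Tu_\alpha=Tv=u_\alpha$ on $E_\alpha$. The map that agrees with $u_\alpha$ on $E_\alpha$ for every $\alpha$ is a fixed point of $T$.
\end{proof}

\begin{lemma}\label{L:OneChain}
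If $R$ is $|R|^+$-splitting, then every chain ideal is extendable.
\end{lemma}

\begin{proof}
Let $I=\bigcup_{\alpha<\kappa}E_\alpha$ and $H=\Hom(I,R)$. By induction on $\kappa$, we may assume that every $E_{<\alpha}$ with $\alpha<\kappa$ is extendable. For $Y\subseteq H$ with $|Y|\le|R|^+$, apply Lemma~\ref{L:Module} with $I_1=I$, $I_2=0$, $d_1(u,v)=E(u,v)$, and $c_u=u$. As $u-v$ does not vanish on $E(u,v)$, the map $u\mapsto r_u$ is injective. So $|Y|\le|R|$ for all such $Y$. Hence $|H|\le|R|$, and we may take $Y=H$. Let $Gu\in H$ be left multiplication by $r_u$. By Lemma~\ref{L:Fix}, $G$ is surjective.
\end{proof}

\begin{lemma}\label{L:TwoChains}
Suppose that $R$ is $2^{|R|}$-splitting, or that $R$ is $|R|^+$-splitting and $|R|<2^{\aleph_1}$. Then $I_1\oplus I_2$ is extendable for all chain ideals $I_1,I_2$ with $I_1\cap I_2=0$.
\end{lemma}

\begin{proof}
Assume the first hypothesis. By Lemma~\ref{L:OneChain}, $H_i=\Hom(I_i,R)$ has cardinality at most $|R|$. Identify $H_2^{H_1}$ with $\Hom(I_2,R^{H_1})$. Well-ordered chains for $I_1$ and $I_2$ give valuations $E^1$ on $H_1$ and $E^2$ on $H_2^{H_1}$. The set
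\[
 Y=H_1\times H_2^{H_1}
\]
has cardinality at most $2^{|R|}$. For distinct $y=(u,v)$ and $y'=(u',v')$ in $Y$, put
\[
 d_1(y,y')=\begin{cases}E^1(u,u')&\text{if }v=v',\\0&\text{otherwise,}\end{cases}
 \qquad
 d_2(y,y')=\begin{cases}E^2(v,v')&\text{if }u=u',\\0&\text{otherwise.}\end{cases}
\]
These are valuations. Let $c_{(u,v)}$ be $u$ on $I_1$ and $v(u)$ on $I_2$. Lemma~\ref{L:Module} yields elements $r_{(u,v)}$, which we regard as left multiplications.

Let $h_1\in H_1$ and $h_2\in H_2$. By \eqref{Eq:r} for $d_2$, the self-map
\[
 v\mapsto\bigl(r_{(u,v)}|_{I_2}\bigm|u\in H_1\bigr)
\]
of $H_2^{H_1}$ satisfies the hypothesis of Lemma~\ref{L:Fix}. So there is $v$ such that $r_{(u,v)}|_{I_2}=h_2$ for \emph{every} $u\in H_1$. Fix this $v$. By \eqref{Eq:r} for $d_1$, Lemma~\ref{L:Fix} also applies to the self-map $u\mapsto r_{(u,v)}|_{I_1}$ of $H_1$. Hence some $r_{(u,v)}$ extends both $h_1$ and $h_2$.

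Now assume the second hypothesis. Suppose that $(E_\alpha\mid\alpha<\omega_1)$ is strictly increasing in $\LL(R)$, and write $E_{\alpha+1}=E_\alpha\oplus P_\alpha$. Given $A\subseteq\omega_1$, we construct recursively a homomorphism $\bigcup_\alpha E_\alpha\to R$ that is the identity on $P_\alpha$ for $\alpha\in A$ and zero on the other $P_\alpha$, using Lemma~\ref{L:OneChain} at limit stages. All these maps are left multiplications, so $|R|\ge2^{\aleph_1}$, a contradiction. Thus $I_1$ and $I_2$ are countably generated. So $I_1\oplus I_2$ is itself a chain ideal, and Lemma~\ref{L:OneChain} applies.
\end{proof}

\begin{lemma}\label{L:UC}
If the conclusion of Lemma~\textup{\ref{L:TwoChains}} holds, then $\LL(R)$ is upper continuous.
\end{lemma}

\begin{proof}
For disjoint chain ideals $I_1$ and $I_2$, some $r\in R$ acts as zero on $I_1$ and as the identity on $I_2$. The right annihilator of $r$ is principal, so
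\begin{equation}\label{Eq:Sep}
 I_1\text{ lies in a principal right ideal disjoint from }I_2.
\end{equation}
Let $C$ be a nonempty chain in $\LL(R)$, with union $I$. By \eqref{Eq:Sep} and Zorn's Lemma, some $P\in\LL(R)$ is maximal subject to $P\cap I=0$. Then $I\oplus P$ is essential in $R_R$. By \eqref{Eq:Sep} again, there is $E\in\LL(R)$ with $I\subseteq E$ and $E\cap P=0$. So $I=E\cap(I\oplus P)$ is essential in $E$.

If a right ideal is essential in $E'\in\LL(R)$ and contained in $E''\in\LL(R)$, then $E'\cap E''$ is an essential summand of $E'$, so $E'\subseteq E''$. Therefore $E=\bigvee C$. For $X\in\LL(R)$, the ideal $X\cap I$ is essential in $X\cap E$, so likewise $X\cap E=\bigvee_{c\in C}(X\cap c)$. Finally, a lattice in which all chains have joins is complete.
\end{proof}

\begin{theorem}\label{T:Neg}
Let $K$ be a CML with a large $4$-frame that is not upper continuous. Put $\lambda=|K|^+$ if $|K|<2^{\aleph_1}$, and $\lambda=2^{|K|}$ otherwise. Then $K$ has a large extension of cardinality at most $\lambda$ that is not isomorphic to an ideal of any coordinatizable lattice.
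\end{theorem}

\begin{proof}
The lattice $K$ is infinite. By Lemma~\ref{L:Dict}, $K\cong\LL(R)$ for a unital regular ring $R$ with $|R|=|K|$. By Lemmas~\ref{L:TwoChains} and~\ref{L:UC}, there is a locally projective $M\supseteq R$, with $|M|\le\lambda$, of which $R$ is not a summand. By Lemma~\ref{L:Dict}(1) and Corollary~\ref{C:Summand}, $\LL(M)$ is as required.
\end{proof}

\section{Non-coordinatizable ideals in direct powers}\label{S:Powers}

\begin{theorem}\label{T:Powers}
For a unital regular ring $R$ and $K=\LL(R)$, the following are equivalent:
\begin{enumerate}
\item $K$ has a \Ban\ function;
\item every ideal of every direct power of $K$ is coordinatizable;
\item every ideal of every direct power of $K$ has a complement system.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $K^T\cong\LL(R^T)$, Lemmas~\ref{L:Suff} and~\ref{L:Nec} give (1)$\Rightarrow$(2)$\Rightarrow$(3).

Assume (3). Put $\kappa=|K|+\aleph_0$ and $\lambda=(2^{2^\kappa})^+$, and let $T$ be the set of all maps $K\to\lambda$. For $a\in K$ and $\alpha<\lambda$, define $g_{a,\alpha}\in K^T$ by
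\[
 g_{a,\alpha}(t)=\begin{cases}a&\text{if }t(a)=\alpha,\\0&\text{otherwise.}\end{cases}
\]
Take a complement system on the ideal generated by these elements, and write $C_{a,\alpha}$ for its member at $g_{a,\alpha}$. For each pair $g_{a,\alpha},g_{b,\beta}$, choose a witness $w_{a,\alpha,b,\beta}$ for (C2), written as a finite join of generators $g_{d,\delta}$. Let $\Phi\{\alpha,\beta\}$ consist of all $\delta$ that occur in $w_{a,\alpha,b,\beta}$ or $w_{a,\beta,b,\alpha}$ for some $a,b\in K$. Take $W$ as in Lemma~\ref{L:Free}, and an injection $t\colon K\to W$.

Since $g_{1,t(1)}(t)=1$, Lemma~\ref{L:Eval} applies to evaluation at $t$. So
\[
 f(a)=\max\{c(t)\mid c\in C_{a,t(a)}\}
\]
exists and is a complement of $a$. Let $a<b$ and $w=w_{a,t(a),b,t(b)}$. If a generator $g_{d,\delta}$ occurring in $w$ is nonzero at $t$, then $t(d)=\delta\in\Phi\{t(a),t(b)\}$, so $d\in\{a,b\}$. Thus $w(t)\le b$. By (C2), there is $c\in C_{a,t(a)}\cap C_{b,t(b)}$ with $b\vee c(t)=1$. As $c(t)\le f(b)$, we get $f(b)=c(t)\le f(a)$. So $f$ is antitone.
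\end{proof}

A finitary form of this argument gives Wehrung's Theorem with a smaller index of nilpotence. The choice of quasi-inverses in a square of matrix algebras is taken from \cite[Section~4]{Wehr11}.

\begin{proposition}\label{P:Index2}
For each countable field $\FF$, there are a unital regular $\FF$-algebra $R$, of index $2$ and cardinality $\aleph_1$, and a right ideal $J$ of $R$, such that for every $n\ge1$ the $n/(n+1)$-entire ideal $\LL(R^n\oplus J)$ of $\LL(R^{n+1})$ is not coordinatizable.
\end{proposition}

\begin{proof}
The idempotent matrices $A=\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$ and $B=\left(\begin{smallmatrix}1&1\\0&0\end{smallmatrix}\right)$ have the same range $\ell$, and $\ker A\cap\ker B=0$. Put $T=\{0,1,A,B\}^{\omega_1}$. Let $R$ consist of the maps $r\colon T\to\FF^{2\times2}$ that depend on finitely many coordinates and satisfy
\[
 r(t)\in\FF[A]\text{ if $t$ omits $B$},\qquad r(t)\in\FF[B]\text{ if $t$ omits $A$}.
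\]
The unital algebras $\FF[A]$, $\FF[B]$, and $\FF[A]\cap\FF[B]=\FF$ are regular. So some choice of quasi-inverses on $\FF^{2\times2}$ preserves all three, and $R$ is regular. Let $x_\alpha\in\LL(R)$ be generated by $t\mapsto t(\alpha)$, and put $J=\sum_{\alpha<\omega_1}x_\alpha$. As $\LL(R^n\oplus J)\up R^n\cong\LL(J)$, it suffices to show that $\LL(J)$ has no complement system.

Suppose that $(C_x)$ is one. Let $\pi_t$ be the lattice homomorphism sending $rR$ to the range of $r(t)$. Put $U_\delta=\{t\mid t(\delta)=1\}$ and $U=\bigcup_\delta U_\delta$. By Lemma~\ref{L:Eval}, for $t\in U$ the subspace $z_\alpha(t)=\max\pi_t[C_{x_\alpha}]$ is a complement of the range of $t(\alpha)$. Moreover, for fixed $\alpha$ and $\delta$, a single $c$ gives $z_\alpha(t)=\pi_t(c)$ on all of $U_\delta$. So on $U_\delta$, the map $z_\alpha$ depends only on a finite set $s_\delta$ of coordinates.

Keep $\alpha$ fixed, and choose $\gamma\notin\omega\cup\bigcup_{k<\omega}s_k$. Write $t^\xi$ for $t$ with its value at $\xi$ changed to $1$. For $t\in U_\delta$ and $k\in\omega\setminus s_\delta$,
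\[
 z_\alpha(t)=z_\alpha(t^k)=z_\alpha((t^k)^\gamma)=z_\alpha(t^\gamma),
\]
where the three comparisons take place in $U_\delta$, $U_k$, and $U_\delta$. Hence, on the whole of $U$, the map $z_\alpha$ depends only on the finite set $S_\alpha:=s_\gamma$.

Choose $\beta\notin\omega\cup\bigcup_{k<\omega}S_k$, and then $\alpha\in\omega\setminus S_\beta$. Let $w=\bigvee_{\delta\in\Delta}x_\delta$, with $\Delta$ finite, witness (C2) for $x_\alpha,x_\beta$. Let $t$ take the value $A$ at $\alpha$, $B$ at $\beta$, $1$ at one point outside $\Delta\cup\{\alpha,\beta\}$, and $0$ elsewhere. Changing $t(\beta)$ to $0$ does not affect $z_\alpha(t)$. So $z_\alpha(t)$ is the range of a matrix in $\FF[A]$. Being a complement of $\ell$, it equals $\ker A$. Likewise $z_\beta(t)=\ker B$. Thus $\pi_t$ vanishes on $C_{x_\alpha}\cap C_{x_\beta}$, and (C2) gives $\FF^2=\pi_t(w)\subseteq\ell$, which is absurd.
\end{proof}

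Index $1$ is impossible here. In that case all idempotents are central, and the submodules $0\oplus(1-e)R$, for idempotent $e\in J$, show that $\LL(R^n\oplus J)$ is split.

\section{Extensions of an upper continuous lattice}\label{S:UC}

Let $N$ be an upper continuous CML. A \emph{basis} of $N$ is a well-ordered family $(p_\xi\mid\xi<\theta)$ with join $1$ such that each $p_\xi$ is disjoint from $c_\xi:=\bigvee_{\eta<\xi}p_\eta$. Any family with join $1$ can be well-ordered and shrunk termwise to a basis, by taking sectional complements. Given a basis, define isotone maps between $N$ and $\prod_\xi(N\dn p_\xi)$ by
\[
 x^\flat=\bigl(p_\xi\wedge(x\vee c_\xi)\bigm|\xi<\theta\bigr),\qquad z^\sharp=\bigvee_{\xi<\theta}z_\xi .
\]

\begin{lemma}\label{L:Lead}
If $x^\flat\wedge z=0$, then $x\wedge z^\sharp=0$. If $x^\flat\vee z=1$, then $x\vee z^\sharp=1$. Consequently, if every $N\dn p_\xi$ has a \Ban\ function, then so does $N$.
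\end{lemma}

\begin{proof}
Put $y_\xi=\bigvee_{\eta<\xi}z_\eta\le c_\xi$. If $x^\flat\wedge z=0$, then $z_\xi\wedge(x\vee y_\xi)=0$ for all $\xi<\theta$. So $x\wedge y_\xi=0$ for all $\xi\le\theta$, by modularity at successor stages and upper continuity at limit stages. If $x^\flat\vee z=1$, then $p_\xi\le x\vee z^\sharp\vee c_\xi$, so by induction every $p_\xi$ lies below $x\vee z^\sharp$. Finally, a \Ban\ function $f$ on the product gives the \Ban\ function $x\mapsto f(x^\flat)^\sharp$ on $N$.
\end{proof}

\begin{lemma}\label{L:Hull}
Let $R$ be unital, regular, and right self-injective, and let $M$ be locally projective. Then $\LL(M)$ is an ideal of an upper continuous lattice $N\cong\LL(Q)$, with $Q$ unital and regular. Furthermore, $N$ has a basis of cyclic submodules $p_\xi$ of $M$, and each $N\dn p_\xi$ is isomorphic to a principal ideal of $\LL(R)$.
\end{lemma}

\begin{proof}
Cyclic submodules of $M$ are isomorphic to principal right ideals. So $M$ and its injective hull $E$ are nonsingular. Hence $Q=\End E$ is regular and right self-injective \cite[Corollary~1.23]{Good}. The map $qQ\mapsto qE$ is an isomorphism from $\LL(Q)$ onto the poset $N$ of summands of $E$. The members of $\LL(M)$ are injective, so they belong to $N$, and they form a directed lower subset. As $M$ is essential in $E$, the cyclic submodules of $M$ have join $1$ in $N$. Shrink them to a basis.
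\end{proof}

\begin{proof}[Proof of the Main Theorem]
Part (2) follows from Theorem~\ref{T:Neg} and Lemmas~\ref{L:Dict} and~\ref{L:Hull}.

(1) Let $K$ be upper continuous with a \Ban\ function. Both properties pass to powers, as does the existence of a large $4$-frame. So it suffices to treat a large extension $L$ of $K$. By Lemmas~\ref{L:Dict}, \ref{L:Hull}, and~\ref{L:Lead}, $L$ is an ideal of a lattice $\LL(Q)$ with a \Ban\ function. By Lemma~\ref{L:Suff}, $L$ is coordinatizable.

Conversely, upper continuity is necessary by (2). Suppose that $K\cong\LL(R)$ has no \Ban\ function. By Theorem~\ref{T:Powers}, some power $R'=R^T$ has a right ideal $J$ such that $\LL(J)$ has no complement system. Then $L=\LL(R'\oplus J)$ is a large extension of $K^T$ with $L\up R'\cong\LL(J)$. By Lemma~\ref{L:Nec}, $L$ is not coordinatizable.

(3) If $K$ has finite length, it is upper continuous and has a basis of atoms, so Lemma~\ref{L:Lead} and (1) apply. Otherwise $K$ has an infinite independent family of nonzero elements. Being countable, $K$ is then not upper continuous. By (2), it has a non-coordinatizable large extension of cardinality at most $\aleph_1$. This extension is uncountable by J\'onsson's Theorems.
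\end{proof}

\begin{corollary}
Let $K$ be a CML with a large $4$-frame that is atomic or orthocomplemented. Then all large extensions of $K$ are coordinatizable if and only if $K$ is upper continuous.
\end{corollary}

\begin{proof}
An orthocomplementation is a \Ban\ function, and an atomic upper continuous CML has a \Ban\ function by Lemma~\ref{L:Lead}. Apply parts (1) and (2) of the Main Theorem.
\end{proof}

Consider the endomorphism ring of a vector space of dimension $\aleph_0$, modulo the ideal of finite rank maps. Fix a countable elementary subring $R_0$ of this quotient. It is unital and regular, and $R_0\oplus R_0\cong R_0$ as right modules. It is simple, since each nonzero $a\in R_0$ satisfies $uav=1$ for some $u,v\in R_0$.

\begin{corollary}\label{C:Simple}
There is a simple non-coordinatizable SCML of cardinality $\aleph_1$ that is $n/(n+1)$-entire, and so has a large $n$-frame, for every $n\ge1$.
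\end{corollary}

\begin{proof}
The lattice $\LL(R_0)$ is countable and simple, has infinite length, and has a spanning $4$-frame. As in the proof of Theorem~\ref{T:Neg}, there is a locally projective $M\supseteq R_0$, with $|M|\le\aleph_1$, of which $R_0$ is not a summand. The lattice $L=\LL(R_0\oplus M)$ is simple by Lemma~\ref{L:Dict}(1). It is not coordinatizable, by Corollary~\ref{C:Summand} applied to $0\oplus R_0$, and so it is uncountable. For each $n$ we have $L\cong\LL(R_0^n\oplus M)$. Each member of $\LL(M)$ is isomorphic to a summand of some $R_0^k\cong R_0$. So the ideal $\LL(M)$ shows that $L$ is $n/(n+1)$-entire.
\end{proof}

\section{An upper continuous lattice with no \Ban\ function}

\begin{theorem}\label{T:NoBan}
Let $K$ be a nontrivial atomless upper continuous CML. Assume that
\begin{enumerate}
\item there is a countable $D\subseteq K\setminus\{0\}$ with a member below each nonzero element;
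\item for all disjoint nonzero $p,q$, some nonzero $r\le p\vee q$ is disjoint from $p$ and from $q$.
\end{enumerate}
Then $K$ has no \Ban\ function.
\end{theorem}

\begin{proof}
Suppose that $f$ is one. For disjoint $v$ and $w$, write $v\ll w$ if
\[
 v\le f(r)\quad\text{whenever }r\le v\vee w\text{ and }r\wedge v=0 .
\]
For a sequence $(u_n)$, put $u_{\le n}=u_0\vee\dots\vee u_n$.

\begin{claim}\label{Cl:1}
For every independent sequence $(u_n\mid n<\omega)$ of nonzero elements, there are $n$ and a nonzero $p\le u_{\le n}$ with $p\ll u_{n+1}$.
\end{claim}

\begin{proof}[Proof of Claim]
Suppose not. List $D$ as $(d_n\mid n<\omega)$, with each member repeated infinitely often. If $d_n\le u_{\le n}$, choose $r_n\le d_n\vee u_{n+1}$ with $r_n\wedge d_n=0$ and $d_n\nleq f(r_n)$. Otherwise put $r_n=0$. By modularity $r_n\wedge u_{\le n}=0$, and $r_n\le u_{\le n+1}$. So $u_0,r_0,r_1,\dots$ are independent.

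Put $r=\bigvee_nr_n$ and $u=\bigvee_nu_n$. By upper continuity $r\wedge u_0=0$, so $r<u$ and $f(r)\wedge u\ne0$. By upper continuity again, $f(r)\wedge u_{\le m}\ne0$ for some $m$. So there is $n\ge m$ with $d_n\le f(r)\wedge u_{\le n}$. Since $f(r)\le f(r_n)$, this contradicts the choice of $r_n$.
\end{proof}

As $K$ is atomless, Claim~\ref{Cl:1} provides nonzero $v\ll w$ below any nonzero element. So we can choose nonzero $v_n\ll w_n$ with $v_{n+1}\vee w_{n+1}\le v_n$ for all $n$. Then $w_0,\dots,w_n,v_n$ are independent.

\begin{claim}\label{Cl:2}
$v_n\ll w_{\le n}$ for every $n$.
\end{claim}

\begin{proof}[Proof of Claim]
Assume this for $n$, and let $r\le v_{n+1}\vee w_{\le n+1}$ be disjoint from $v_{n+1}$. Write $r=r'\oplus r''$ with $r'=r\wedge v_n$. By modularity $r'\le v_{n+1}\vee w_{n+1}$, so $v_{n+1}\le f(r')$. The induction hypothesis gives $v_n\le f(r'')$. In particular $r'\le f(r'')$, so $r\wedge f(r'')=r'$. Hence $f(r')\wedge f(r'')$ is disjoint from $r$. It lies above $f(r)$, so it equals $f(r)$. Thus $v_{n+1}\le f(r)$.
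\end{proof}

By Claim~\ref{Cl:1}, there are $n$ and a nonzero $p\le w_{\le n}$ with $p\ll w_{n+1}$. Take a nonzero $r\le p\vee w_{n+1}$ disjoint from $p$ and from $w_{n+1}$. Then $p\le f(r)$. Since $(p\vee w_{n+1})\wedge v_n=w_{n+1}$, we also have $r\wedge v_n=0$, so $v_n\le f(r)$ by Claim~\ref{Cl:2}. Therefore $r\le p\vee v_n\le f(r)$, a contradiction.
\end{proof}

\begin{corollary}\label{C:UCnoBan}
There is a simple upper continuous CML $K_0$, of cardinality $2^{\aleph_0}$ and with a spanning $4$-frame, that has no \Ban\ function. Hence some upper continuous CML with a spanning $4$-frame has a non-coordinatizable large extension.
\end{corollary}

\begin{proof}
Let $Q$ be the maximal right quotient ring of the ring $R_0$ fixed in Section~\ref{S:UC}. It is regular and right self-injective, and $R_0$ is an essential right $R_0$-submodule of it \cite[Corollary~1.24]{Good}. So $Q$ is simple. Each of its elements is determined by a homomorphism from a right ideal of $R_0$ to $R_0$, so $|Q|\le2^{\aleph_0}$.

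Put $K_0=\LL(Q)$. As $Q\cong Q^4$, it has a spanning $4$-frame. The nonzero members of $\LL(R_0)$ witness condition (1) of Theorem~\ref{T:NoBan}. The simple non-artinian ring $R_0$ has no minimal right ideal, so $K_0$ is atomless, and thus $|K_0|=2^{\aleph_0}$. For disjoint nonzero $p,q\in K_0$, simplicity gives a nonzero homomorphism $p\to q$. The graph of its restriction to a complement of its kernel witnesses condition (2). So $K_0$ has no \Ban\ function. By the Main Theorem, the last assertion holds for a power of $K_0$.
\end{proof}

\section{The role of direct powers}\label{S:VL}

In this section we assume $\VL$. We use the Continuum Hypothesis and the existence, on every set $\Lambda$, of a \emph{cofinal Kurepa family} \cite[Section~7.6]{Todo}. This is a family of countable subsets of $\Lambda$ such that each countable $s\subseteq\Lambda$ lies in a member and has only countably many distinct intersections with members.

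A \emph{\Ban\ function on a regular ring} $B$ assigns to each $x\in B$ an idempotent $\eps(x)$ with $\eps(x)B=xB$, so that $xB\subseteq yB$ implies $\eps(x)\in\eps(y)B\eps(y)$. Every countable regular ring, unital or not, has one \cite[Section~4]{Wehr10}.

\begin{lemma}\label{L:Sat}
If $A_n$ \textup{(}$n<\omega$\textup{)} are regular rings of cardinality at most $\aleph_1$, then $B=\prod_nA_n/\bigoplus_nA_n$ has a \Ban\ function.
\end{lemma}

\begin{proof}
We may assume that $B$ is infinite. Reduced products modulo the cofinite filter on $\omega$ are $\aleph_1$-saturated \cite{JoOl}, so $B$ is saturated of cardinality $\aleph_1$. Hence it is isomorphic to an ultrapower of a countable elementary subring. A \Ban\ function on that subring induces one on the ultrapower.
\end{proof}

\begin{lemma}\label{L:Kurepa}
Let $P=\prod_{\xi\in\Lambda}R_\xi$, where the $R_\xi$ are unital regular rings of cardinality at most $\aleph_1$. Let $J\supseteq\bigoplus_\xi R_\xi$ be a right ideal of $P$ whose elements have countable support. Then $\LL(J)$ is a split ideal of $\LL(P)$.
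\end{lemma}

\begin{proof}
For $t\subseteq\Lambda$, let $1_t\in P$ be its characteristic function. A \emph{core} of a right ideal $J'$ is a regular subring $S$ of $P$ such that $\{aP\mid a\in S\}=\LL(J')$ and $1_tS\subseteq S$ for all $t$. It suffices to find a core $S$ of $J$. Indeed, any two idempotents of $S$ lie in $Su$ for some idempotent $u\in S$. So the ideals $(1-e)P$, for idempotent $e\in S$, are downward directed, and they show that $\LL(J)$ is split.

Let $(s_\eta\mid\eta<\mu)$ list a cofinal Kurepa family on $\Lambda$. Let $\mathcal I_\eta$ be the ideal of sets generated by the finite sets and the $s_\zeta$ with $\zeta<\eta$. Let $J_\eta$ consist of the elements of $J$ with support in $\mathcal I_\eta$, so that $J_\mu=J$. We construct increasing cores $S_\eta$ of $J_\eta$. Put $S_0=\bigoplus_\xi R_\xi$, and take unions at limit stages.

Let $S_\eta$ be given, and put $s=s_\eta$. The trace of $\mathcal I_\eta$ on $s$ is countably generated, so it is generated by a partition $(t_n\mid n<\omega)$ of $s$, with empty pieces allowed. Inside $1_sP$, consider the regular rings
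\[
 A_n=1_{t_n}S_\eta,\qquad A=\prod_nA_n,\qquad A'=\bigoplus_nA_n=1_sS_\eta .
\]
By Lemma~\ref{L:Sat}, $B=A/A'$ has a \Ban\ function $\eps$. The corners $\eps(\bar a)B\eps(\bar a)$, for $a$ in the right ideal $A\cap J$ of $A$, form a directed family. Let $D\subseteq A$ be the preimage of their union. It is a regular ring, because $A'$ and $D/A'$ are regular. It is contained in $J$. It is closed under multiplication by each central idempotent $1_t$, because $A$ and $A'$ are.

Let $x\in1_sJ$. Choose $a_n\in A_n$ with $a_nP=1_{t_n}xP$. Then $a=(a_n)$ satisfies $aP=xP$, so $a\in A\cap J$. Lift $\eps(\bar a)$ to some $d\in aA$. Then $d\in D$ and $a-da\in A'\subseteq D$, and $aP=dP+(a-da)P$. As $D$ is regular, $xP=bP$ for some $b\in D$. Therefore $S_{\eta+1}=D\oplus(1-1_s)S_\eta$ is a core of $J_{\eta+1}$, and it contains $S_\eta$.
\end{proof}

\begin{theorem}[$\VL$]\label{T:VL}
Let $K$ be a CML with a large $4$-frame and $|K|\le\aleph_1$. Then all large extensions of $K$ are coordinatizable if and only if $K$ is upper continuous. In particular, all large extensions of $K_0$ are coordinatizable, although $K_0$ has no \Ban\ function.
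\end{theorem}

\begin{proof}
Necessity follows from Theorem~\ref{T:Neg}. Let $K$ be upper continuous. Write a large extension as $L=\LL(M)$, over a right self-injective regular ring $R$ with $|R|\le\aleph_1$ (Lemma~\ref{L:Dict}). Take $N$ and $(p_\xi)$ as in Lemma~\ref{L:Hull}. The rings $R_\xi=\End p_\xi$ are isomorphic to corners of $R$. We identify $\prod_\xi(N\dn p_\xi)$ with $\LL(P)$, where $P=\prod_\xi R_\xi$.

Let $x\in L$. By modularity $x^\flat_\xi\le c_\xi\vee(x\wedge c_{\xi+1})$, so $x^\flat_\xi\ne0$ implies $x\wedge c_\xi<x\wedge c_{\xi+1}$. If this happened for uncountably many $\xi$, then $L\dn x$ would contain an uncountable independent family, and hence at least $2^{\aleph_1}$ elements. That is impossible, as $x$ is a finitely generated $R$-module. So $x^\flat$ has countable support.

Let $J$ be the directed union of the right ideals $x^\flat$, for $x\in L$. Since $p_\xi^\flat$ has $\xi$th coordinate $p_\xi$, the ideal $J$ contains $\bigoplus_\xi R_\xi$. By Lemma~\ref{L:Kurepa}, some $F\subseteq\LL(P)$ shows that $\LL(J)$ is split. By Lemma~\ref{L:Lead}, $\{z^\sharp\mid z\in F\}$ shows that $L$ is a split ideal of $N$. Apply Lemma~\ref{L:Suff}.
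\end{proof}

\begin{remark}
Two questions are not settled here. We do not know whether the bound $2^{|K|}$ in Theorem~\ref{T:Neg} can always be lowered to $|K|^+$ in ZFC. Also, if $K$ is upper continuous without a \Ban\ function, then some power of $K$ has a non-coordinatizable large extension, but outside Theorem~\ref{T:VL} we have no criterion for when $K$ itself has one.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AnHe}
L. Angeleri H\"ugel and D. Herbera, Mittag-Leffler conditions on modules, Indiana Univ. Math. J.~\textbf{57} (2008), 2459--2517.

\bibitem{Bana}
B. Banaschewski, Totalgeordnete Moduln, Arch. Math.~\textbf{7} (1957), 430--440.

\bibitem{BaSt}
S. Bazzoni and J. \v{S}\v{t}ov\'{\i}\v{c}ek, Flat Mittag-Leffler modules over countable rings, Proc. Amer. Math. Soc.~\textbf{140} (2012), 1527--1533.

\bibitem{Cort}
M. Cort\'es-Izurdiaga, The cotorsion pair generated by the class of flat Mittag-Leffler modules, J. Algebra~\textbf{479} (2017); arXiv:1609.05302.

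\bibitem{Good}
K.\,R. Goodearl, Von Neumann Regular Rings, second edition, Krieger, Malabar, FL, 1991.

\bibitem{Jech}
T. Jech, Set Theory, third edition, Springer, Berlin, 2003.

\bibitem{Jons60}
B. J\'onsson, Representations of complemented modular lattices, Trans. Amer. Math. Soc.~\textbf{97} (1960), 64--94.

\bibitem{Jons62}
B. J\'onsson, Representations of relatively complemented modular lattices, Trans. Amer. Math. Soc.~\textbf{103} (1962), 272--303.

\bibitem{JoOl}
B. J\'onsson and P. Olin, Almost direct products and saturation, Compositio Math.~\textbf{20} (1968), 125--132.

\bibitem{Prie}
S. Priess-Crampe, Der Banachsche Fixpunktsatz f\"ur ultrametrische R\"aume, Results Math.~\textbf{18} (1990), 178--186.

\bibitem{Todo}
S. Todorcevic, Walks on Ordinals and Their Characteristics, Progress in Mathematics~\textbf{263}, Birkh\"auser, Basel, 2007.

\bibitem{Wehr10}
F. Wehrung, Coordinatization of lattices by regular rings without unit and Banaschewski functions, Algebra Universalis~\textbf{64} (2010); arXiv:0903.4756.

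\bibitem{Wehr11}
F. Wehrung, A non-coordinatizable sectionally complemented modular lattice with a large J\'onsson four-frame, Adv. in Appl. Math.~\textbf{47} (2011); arXiv:1003.5158.

\bibitem{Wehr21}
F. Wehrung, From non-commutative diagrams to anti-elementary classes, J. Math. Log.~\textbf{21} (2021); arXiv:1902.00355.

\end{thebibliography}
\end{document}
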